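# Tight Regret Bounds for Noisy Contextual Bilateral Trade

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to polylogarithmic factors, the minimax regret of bilateral trade when values are noisy linear functions of adversarial $d$-dimensional contexts. Mechanisms must satisfy Global Budget Balance and receive one-bit or two-bit feedback.

(i) For independent noise, the regret is $\widetilde\Theta(d^{1/3}T^{2/3})$. The best previous one-bit guarantee [GBCCP25] had order $T^{3/4}$, required bounded densities, and was instance-dependent.

(ii) For correlated noise, the regret is $\widetilde\Theta(T^{3/4}+d^{1/3}T^{2/3})$.

Both mechanisms run in polynomial time and allow arbitrary bounded noise, including atoms. The main tool is the multi-scale product of ratios behind the *fractal elimination* of Chen, Jin, Lu and Zhang [CJLZ26]. We make it work when an adversary decides which measurements are affordable and every price carries an unknown error.

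## 1 Introduction

We study repeated bilateral trade with differentiated items, in the model of Gaucher, Bernasconi, Castiglioni, Celli and Perchet [GBCCP25]. In round $t\in[T]$, a mechanism observes a context $x^t\in\mathbb R^d$. A seller and a buyer arrive with private values

$$S^t=\langle x^t,\theta_S\rangle+\xi_S^t,\qquad B^t=\langle x^t,\theta_B\rangle+\xi_B^t,$$

both in $[0,1]$. An oblivious adversary chooses the contexts. The noise pairs $(\xi_S^t,\xi_B^t)$ are centered and i.i.d. over rounds. Their law and the vectors $\theta_S,\theta_B$ are unknown.

The mechanism posts prices $P^t$ to the seller and $Q^t$ to the buyer. The trade indicator is $Z^t=\mathbb 1[S^t\le P^t,\ Q^t\le B^t]$. The gains from trade are $\mathsf{GFT}^t=(B^t-S^t)Z^t$, and the profit is $(Q^t-P^t)Z^t$. The problem varies along three axes.

- **Noise.** The two noise terms of a round are *independent* or arbitrarily *correlated*.
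- **Feedback.** *Two-bit* feedback reveals each agent's decision. *One-bit* feedback reveals only $Z^t$.
- **Budget.** *Strong* and *Weak Budget Balance* require $P^t=Q^t$ and $P^t\le Q^t$, respectively. *Global Budget Balance* (GBB) [BCCF24] requires the total profit to be nonnegative almost surely.

Let $\mathsf{OPT}^t$ be the largest expected gains from trade of prices $p\le q$ chosen for the context $x^t$. The regret is $\sum_t(\mathsf{OPT}^t-\mathbb E[\mathsf{GFT}^t])$.

**Remark (Budget Balance).** We allow atoms in the noise. Weak Budget Balance then forces linear regret, even without contexts [CCCFL24, CJLZ26]. We therefore work with GBB. Our mechanisms keep the cumulative profit nonnegative after every round.

**Roadmap.** Section 1.1 compares our bounds with earlier ones, and Section 1.2 explains the techniques. Sections 3 and 4 treat independent noise. Section 5 treats correlated noise.

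### 1.1 Previous and New Bounds

**Without Contexts.** The GBB regret is $\widetilde\Theta(T^{2/3})$ for independent values [CJLZ26] and $\widetilde\Theta(T^{3/4})$ for correlated values [BCCF24, CJLZ26, LCM26].

**Without Noise.** Following [GBCCP25, CFG+26a], the tight regret for linear values in the unit ball is known to be $\Theta(\sqrt d)$ [CFG+26b]. Lipschitz values are treated in [CBC26].

**With Both.** For independent noise with bounded densities, [GBCCP25] obtains regret $\widetilde O(d^{2/3}T^{2/3})$ from two bits, under Strong Budget Balance. That work leaves the dependence on $d$ unresolved. Its one-bit GBB mechanism is derived from a slower algorithm, of regret $\widetilde O(T^{3/4})$, and the guarantee depends on how much welfare the market generates. Noisy models are listed as an open direction in [CFG+26a].

| Noise and feedback | Previous bounds | Tight GBB bound |
|---|---|---|
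| Independent, one bit | lower $T^{2/3}$; upper $T^{3/4}$ (bounded densities, instance-dependent) | $d^{1/3}T^{2/3}$ (Thms 1, 10) |
| Independent, two bits | lower $T^{2/3}$; upper $d^{2/3}T^{2/3}$ (bounded densities) | $d^{1/3}T^{2/3}$ (Thms 1, 10) |
| Correlated, one or two bits | lower $T^{3/4}$ | $T^{3/4}+d^{1/3}T^{2/3}$ (Thm 13) |

*Table 1. Regret for noisy linear values, ignoring polylogarithmic factors.*

In particular, the second feedback bit does not improve the rate. Independence improves it only when $d$ is below $T^{1/4}$.

### 1.2 Technical Overview

**Ingredient 1: Fractal Duels.** With one bit, we observe only the product of two acceptance probabilities. The idea of [CJLZ26] is to recover one factor as a telescoping product of ratios along a dyadic hierarchy. At depth $\ell$ there are $2^\ell$ ratios, and a sample for one of them costs about $2^{-\ell}$ because it is taken near a good action. All depths therefore cost about the same.

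Contexts create two obstacles. First, the good actions change in every round. No price can be eliminated permanently, and we cannot afford to hold one agent's price fixed while measuring the other's. We measure each ratio by a *duel*, in which a fair coin selects one of two prices for one agent. The other agent's acceptance probability cancels in every round, so that agent's price can follow the context. Randomized swaps are used similarly to identify position bias in ranking [JSS17].

Second, the mean values are known only approximately. Near an atom, a tiny error changes an acceptance probability by a constant, and the ratios no longer telescope. We therefore build the hierarchy online, using only prices that pass a flatness test. A price that fails the test needs no further learning, because a slightly more generous price already attains its upper confidence bound. Conceding a few grid steps to absorb errors is a device from one-sided pricing [XW22, XW26].

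**Ingredient 2: Financing by Levels.** As in [BCCF24], we pay for deficits by collecting profit with geometrically spaced price gaps. Here, however, earning efficiently requires knowing the means, and learning the means requires money. We resolve this by doubling the accuracy in steps. Earnings made at each accuracy pay for the next one.

**Ingredient 3: A Lower Bound with Known Noise.** Like [CCCFL24, CJLZ26], we use an instance with two nearly tied prices, neither of which is informative. In our instance the tie is broken by a translation of the buyer's distribution. This can be repeated independently in $\Omega(d)$ directions with one common noise law.

### 1.3 Conclusions and Further Discussions

Our results settle the polynomial dependence on both $d$ and $T$ under GBB. The logarithmic factors are not optimized. We do not address adaptively chosen contexts, or one-bit feedback under Weak Budget Balance with bounded densities.

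## 2 Notations and Preliminaries

Assume $d\le T$, $\|x^t\|_2\le1$ and $\|\theta_S\|_2,\|\theta_B\|_2\le R$ for a known $R\ge1$. The notation $O(\cdot)$ hides absolute constants, and $\widetilde O(\cdot)$ also hides powers of $\log(TR)$. Write $\mathbb E_t$ for expectation given the history before round $t$, and let $\mathbf 1=(1,1)$.

**Offers.** Call the seller agent 1 and the buyer agent 2. Their *costs* are $C_1=S$ and $C_2=1-B$, and their *offers* are $\pi_1=P$ and $\pi_2=1-Q$. Agent $i$ accepts exactly when $C_i\le\pi_i$, so the offer $1$ is always accepted. Write

$$C_i^t=m_i^t+\xi_i^t,\qquad \Delta^t=1-m_1^t-m_2^t,$$

where $m_i^t\in[0,1]$ is the mean and $\xi_i^t\in[-1,1]$ is centered.

We allow real offers. An offer above $1$ is implemented as $1$. If an offer is negative, we post $\pi=(0,0)$ and record no trade. These changes can only increase gains and profit. The deficit of a round is at most

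$$\mathsf{Def}^t=\min\{1,(\pi_1^t+\pi_2^t-1)_+\}\,Z^t.$$

We track regret and deficit together through

$$\mathsf{Loss}^t=(\mathsf{OPT}^t-\mathbb E_t\mathsf{GFT}^t)_++\mathbb E_t\mathsf{Def}^t\le3.$$

**Surplus.** For $w\in\mathbb R^2$, define

$$W_i(w)=\mathbb E\big[(w_i-\xi_i)\mathbb 1[\xi_1\le w_1,\ \xi_2\le w_2]\big],\qquad W=W_1+W_2.$$

These functions are nondecreasing and upper semicontinuous, since their integrands are. The offers $m^t+w$ have expected gains from trade

$$W(w)+(\Delta^t-w_1-w_2)\,\mathbb P[\xi\le w].\tag{1}$$

Equal prices are optimal among $p\le q$. Hence $\mathsf{OPT}^t=W(w)$ for some $w\in[-1,1]^2$ with $w_1+w_2=\Delta^t$.

Let $G_i$ be the distribution function of $\xi_i$, and let $J_i(v)=\mathbb E(v-\xi_i)_+=\int_{-\infty}^vG_i$. For independent noise we have the decomposition of [CCCFL24, GBCCP25]:

$$W(w)=J_1(w_1)G_2(w_2)+G_1(w_1)J_2(w_2).\tag{2}$$

**Probability.** We use the Hoeffding–Azuma and Pinsker inequalities. We also use Ville's inequality: a nonnegative supermartingale started at $1$ ever reaches $e^\Lambda$ with probability at most $e^{-\Lambda}$.

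## 3 $\widetilde O(d^{1/3}T^{2/3})$ GBB One-Bit-Feedback Upper Bound for Independent Noise

**Theorem 1 (Upper Bound for Independent Noise).** *There is a polynomial-time GBB mechanism with one-bit feedback whose regret is $\widetilde O(d^{1/3}T^{2/3})$ for every context sequence and all independent noise laws.*

### 3.1 Mechanism Design

Fix $\varepsilon=2^{-L}$ with $L\ge2$ and $1/\varepsilon=O(T^{1/3})$. Let $H=L+2$, and let $\kappa$ be the least power of two with $\kappa\ge768(H+1)$. Put

$$\Lambda=4\ln T,\qquad \eta=\varepsilon/\kappa=2^{-M},\qquad \eta_j=2^{-j}.$$

The mechanism has $M+1$ wallets, initially empty. Each level $j\in[M]$ keeps a matrix $V_j$, initially $R^{-2}I$, and its own estimates of the means. Level $0$ estimates both means by $0$.

> **Algorithm 1: Contextual-OneBit, round $t$.**
>
> 1. The *level* of the round is the least $j\in[M]$ with $\|x^t\|_{V_j^{-1}}>\eta_j/(3\sqrt\Lambda)$, or $j=M+1$ if there is none. Let $\hat m^t$ be the level-$(j-1)$ estimate of $m^t$, clipped to $[0,1]^2$.
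> 2. If wallet $j$ holds less than $1$, run $\mathrm{Earn}_j$ and deposit the profit in wallet $j$.
> 3. Otherwise, if $j\le M$, run $\mathrm{Locate}_j$ and withdraw $1$ from wallet $j$, whatever the outcome.
> 4. Otherwise, this is a *core round*. Run FractalDuels and withdraw $\mathsf{Def}^t$ from wallet $M+1$.

**The Subroutine $\mathrm{Locate}_j$.** Draw $z$ uniformly from $[0,1]$, and offer $(z,1)$ or $(1,z)$ with equal probability. The labels

$$Y_S=1-2Z\,\mathbb 1[\text{first case}],\qquad Y_B=2Z\,\mathbb 1[\text{second case}]$$

have means $\langle x^t,\theta_S\rangle$ and $\langle x^t,\theta_B\rangle$. Add $x^t(x^t)^\top$ to $V_j$. Level $j$ estimates each parameter by $V_j^{-1}\sum_sx^sY^s$, summing over its own locating rounds. The regression follows [GBCCP25], and the separation into levels follows [Aue02].

**The Subroutine $\mathrm{Earn}_j$.** Let $h_j=\max\{\eta_{j-1},\varepsilon\}$. The arms are the $A\le3/h_j$ points of $h_j\mathbb Z\cap[-1,1]$. To play arm $a$, draw $p$ uniformly from $\hat m_1^t+a+[-3h_j,3h_j]$ and $s$ uniformly from $\{2^{-1},\dots,2^{-L}\}$. Post $(P,Q)=(p,p+s)$ or $(p-s,p)$ with equal probability.

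Arms are selected by Exp3 [ACFS02]. Weights $\nu_a$ start at $1$, and arm $a$ has probability $q_a=\nu_a/(2\sum_b\nu_b)+1/(2A)$. After earning $\Pi^t$, multiply the played arm's weight by $\exp(\Pi^t/(2Aq_a))$.

**The Subroutine FractalDuels.** Write $e^t=\hat m^t-m^t$ and $\hat\Delta^t=1-\hat m_1^t-\hat m_2^t$. The grid $\mathcal G=\varepsilon\mathbb Z\cap[-2,2)$ has $2^H$ points. The candidates in round $t$ are

$$\mathcal A^t=\{u\in\mathcal G^2:\ u_1+u_2\le\hat\Delta^t+2H\varepsilon\}.$$

*Soft offers.* A *soft offer at $v$* to agent $i$ equals $1$ with probability $\varepsilon$. Otherwise it equals $\hat m_i^t+v+\zeta$, where $\zeta$ is a fresh Laplace variable with density $e^{-|y|/\varepsilon}/(2\varepsilon)$. It is accepted with probability $F_i(v+e_i^t)$, where

$$F_i(v)=\varepsilon+(1-\varepsilon)\,\mathbb E\,G_i(v+\zeta).$$

Define $\phi_i=\ln F_i$ and the *jump* $D_i(v)=\phi_i(v+\varepsilon)-\phi_i(v)$.

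*Measurements.* Put

$$\rho_r=2^{-r},\qquad \gamma_r=\frac{\rho_r}{4(H+1)},\qquad N_r=\lceil36\Lambda/\gamma_r^2\rceil.$$

A stage-$r$ measurement keeps two counters $X,X'$ over rounds that need not be consecutive. It finishes when both are at least $N_r$, and then outputs $\ln(X/X')$. There are two kinds.

- $\mathrm{Probe}(i,v)$ makes a soft offer at $v$ to agent $i$ and offers $1$ to the other agent. Here $X$ counts trades and $X'$ counts rounds.
- $\mathrm{Duel}(i,v,v')$ tosses a fair coin and makes a soft offer to agent $i$, at $v$ on heads and at $v'$ on tails. The other agent receives a soft offer at a point fixed before the toss, which may vary between rounds. Here $X$ counts trades on heads and $X'$ counts trades on tails.

*Initialization.* The first core rounds perform one *sweep* per agent. A sweep for agent $i$ lasts $n=\lceil8\Lambda/\varepsilon^2\rceil$ rounds. It offers $\hat m_i^t+z^t$ to that agent, with $z^t$ uniform on $[-2,2]$, and offers $1$ to the other. It returns

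$$\hat J_i(v)=\frac4n\sum_tZ^t\,\mathbb 1[z^t\le v],\qquad v\in\mathcal G.$$

A *cell* is a pair $(i,v)$ with $v\in\mathcal G$. For each cell, next complete a stage-$0$ probe, and let $y_i(v)$ be its output clipped to $[\ln\varepsilon,0]$. The cell's permanent *group* is $\lfloor y_i(v)\rfloor$, which takes at most $L+1$ values.

Each cell has a stage, initially $0$. It also has a status, initially *untested*, and later *registered* or *closed*. A cell at stage $r$ has upper confidence bound

$$U_i(v)=\exp(y_i(v)+\rho_r).$$

*Trees.* Repeatedly halving $\mathcal G$ gives dyadic blocks of depths $0,\dots,H$. We keep one copy of this tree for each agent $i$, stage $r<L$ and group. The *anchor* $\mathsf a(I)$ of a block $I$ is the first point of $I$ registered in that tree, and it never changes.

Each anchored block owns one stage-$r$ measurement. The root $I$ owns $\mathrm{Probe}(i,\mathsf a(I))$. Any other block $I$, with parent $I^+$, owns $\mathrm{Duel}(i,\mathsf a(I),\mathsf a(I^+))$. The *path* of a registered cell consists of the measurements of the $H+1$ blocks containing it.

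> **Algorithm 2: FractalDuels, one round after initialization.**
>
> 1. Choose $u\in\mathcal A^t$ maximizing $\mathsf{Score}(u)=\hat J_1(u_1)U_2(u_2)+U_1(u_1)\hat J_2(u_2)$.
> 2. If both cells $(1,u_1)$ and $(2,u_2)$ are closed, make soft offers at $u+2\varepsilon\mathbf 1$.
> 3. Otherwise, take a non-closed cell $(i,u_i)$ among the two, with the smallest stage $r$. In any duel below, the other agent $i'$ receives a soft offer at $u_{i'}+2\varepsilon$.
>    - If the cell is untested, play one round of its stage-$r$ *test* $\mathrm{Duel}(i,u_i+\varepsilon,u_i)$. When the test finishes, close the cell if the output is at least $5\rho_r$. If the output is smaller, register the cell in the tree of its agent, stage and group.
>    - If the cell is registered, play one round of any unfinished measurement on its path.
> 4. For each registered cell whose path is finished, replace its estimate $y$ by the sum of the path's outputs and increase its stage by one. It becomes closed if the new stage is $L$, and untested otherwise.

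### 3.2 Performance Analysis of Locate and Earn

We first show that the means are learned accurately and that this learning can be financed.

**Lemma 2 (Locate; Accuracy and Number of Rounds).** *Level $j$ has $\widetilde O(d/\eta_j^2)$ locating rounds. With probability $1-O(T^{-2})$, for all $j$, every round of level $j$ satisfies $\|\hat m^t-m^t\|_\infty\le\eta_{j-1}$.*

*Proof.* Each locating round multiplies $\det V_j$ by at least $1+\eta_j^2/(9\Lambda)$. The determinant grows in total by a factor of at most $(1+TR^2)^d$. This gives the count.

For accuracy, draw an independent copy of the noise and the coins for each round and each possible role: locating at a given level, earning at a given level, or core. Let each round use the copy for its actual role. Roles are determined by the past, so the law of the process is unchanged.

Fix $j$. Whether a round has level at most $j$, and its role if so, depend only on its context, on $V_1,\dots,V_j$ and on wallets $1,\dots,j$. A level-$j$ locating round changes these regardless of its outcome. Moreover, $\mathrm{Earn}_1,\dots,\mathrm{Earn}_j$ use only estimates from levels below $j$. By induction on time, the set of level-$j$ locating rounds is a function of the copies belonging to the other roles.

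Condition on those copies. The level-$j$ design is now fixed, and its labels are independent across rounds, with ranges of length $2$. In a given round, with $x=x^t$ and $V=V_j$, each prediction error equals

$$\sum_s(x^\top V^{-1}x^s)(Y^s-\mathbb EY^s)-R^{-2}x^\top V^{-1}\theta.$$

The squared coefficients sum to at most $\|x\|_{V^{-1}}^2$. The last term has absolute value at most $\|x\|_{V^{-1}}$. By Hoeffding's inequality, the error is at most $(1+\sqrt{2\Lambda})\|x\|_{V^{-1}}\le3\sqrt\Lambda\|x\|_{V^{-1}}$, except with probability $2e^{-\Lambda}$. Now take a union bound and apply the definition of the level. ∎

Let $\mathcal T_j$ be the set of rounds of $\mathrm{Earn}_j$, and let $\Pi_j$ be their total profit.

**Lemma 3 (Earn; Regret per Unit of Profit).**

$$\mathbb E\sum_{t\in\mathcal T_j}\mathsf{OPT}^t\le8\varepsilon\,\mathbb E|\mathcal T_j|+\widetilde O\!\left(\frac{h_j\,\mathbb E\Pi_j+1}{\varepsilon}\right).$$

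*Proof.* We first find $L$ arms that together serve all contexts. For $k\in[L]$, let $w^k$ minimize $w_1+w_2$ on the compact set $\{w\in[-1,1]^2:W(w)\ge2^{-k}\}$, if this set is nonempty. Let $a_k$ be an arm within $h_j$ of $w_1^k$.

Suppose $\mathsf{OPT}^t\ge\varepsilon$, and choose $k\in[L]$ with $\mathsf{OPT}^t/2\le2^{-k}\le\mathsf{OPT}^t$. Then $w_1^k+w_2^k\le\Delta^t$. By (1) and monotonicity, the single price $p^*=m_1^t+w_1^k$ has expected gains at least $\mathsf{OPT}^t/2$. If $\hat m^t$ is accurate as in Lemma 2, the window of arm $a_k$ contains $[p^*-\varepsilon,p^*+\varepsilon]$.

Fix values with $S\le p^*\le B$ and $g=B-S\ge4\varepsilon$. By symmetry, assume $B-p^*\ge g/2$. With probability at least $\varepsilon/(12Lh_j)$, arm $a_k$ posts $(p,p+s)$ with $p\in[p^*,p^*+\varepsilon]$ and $s\in(g/8,g/4]$. These prices trade and earn at least $g/8$. So the conditional expected profit $\mu_t(a_k)$ of this arm satisfies

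$$\mu_t(a_k)\ge\frac{\varepsilon}{96Lh_j}\left(\frac{\mathsf{OPT}^t}{2}-4\varepsilon\right).$$

Every accurate round in $\mathcal T_j$ therefore satisfies

$$\mathsf{OPT}^t\le8\varepsilon+\frac{192Lh_j}{\varepsilon}\sum_k\mu_t(a_k).\tag{3}$$

Since $e^y\le1+2y$ on $[0,1]$, a round multiplies the total Exp3 weight by at most $1+2\Pi^t/A$. Comparing one arm's weight with the total gives

$$\sum_{t\in\mathcal T_j}\frac{\Pi^t\,\mathbb 1[a\text{ is played}]}{q_a^t}\le4\Pi_j+2A\ln A.$$

The left side has expectation $\mathbb E\sum_{t\in\mathcal T_j}\mu_t(a)$. Apply this to each $a_k$ and sum (3). The failure event of Lemma 2 adds $O(1/T)$. ∎

**Proposition 4 (Reduction to Core Rounds).** *Whichever procedure is used in core rounds, Algorithm 1 satisfies GBB and has regret*

$$\widetilde O\Big(d\varepsilon^{-2}+\varepsilon T+\mathbb E\sum_{t\text{ core}}\mathsf{Loss}^t\Big).$$

*Proof.* Earning rounds have no deficit. In any other round, the withdrawal covers the deficit and does not exceed the wallet's balance. So the cumulative profit is always nonnegative.

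A wallet never holds more than $2$, so $\Pi_j$ exceeds the withdrawals from wallet $j$ by at most $2$. For $j\le M$, Lemma 2 gives $\Pi_j=\widetilde O(d/\eta_j^2)$. Either $h_j=2\eta_j\ge\varepsilon$, or $h_j=\varepsilon$ and $\eta_j\ge\varepsilon/\kappa$. In both cases $h_j\Pi_j/\varepsilon=\widetilde O(d/\varepsilon^2)$. For the last wallet, $h_{M+1}=\varepsilon$ and $\mathbb E\Pi_{M+1}\le2+\mathbb E\sum_{t\text{ core}}\mathsf{Loss}^t$.

An earning round has regret at most $\mathsf{OPT}^t$, a locating round at most $2$, and a core round at most $\mathsf{Loss}^t$. Sum these bounds using Lemmas 2 and 3. ∎

### 3.3 Performance Analysis of FractalDuels

The next lemma shows that the effect of a location error on $\phi_i$ is a small fraction of the local jump.

**Lemma 5 (Soft Offers; Regularity).**

1. *$G_i\le2F_i$ and $F_i(v+L\varepsilon)\ge G_i(v)-\varepsilon$. For $v\le2$, also $J_i(v)\le6F_i(v)$.*
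2. *$\phi_i$ is increasing with values in $[-L,0]$, and $D_i\le1$.*
3. *If $|z|\le\eta$, then $D_i(v)/2\le D_i(v+z)\le2D_i(v)$ and $|\phi_i(v+z)-\phi_i(v)|\le8D_i(v)/\kappa$.*

*Proof.* Item 1 follows from $\mathbb P[\zeta\ge0]=1/2$, from $\mathbb P[\zeta<-L\varepsilon]\le\varepsilon$, and from $J_i(v)\le3G_i(v)$ for $v\le2$.

The Laplace density is at most $1/\varepsilon$ times its distribution function, and its logarithm is $(1/\varepsilon)$-Lipschitz. Averaging over $\xi_i$ shows that $0<F_i'\le F_i/\varepsilon$ and that $\ln F_i'$ is $(1/\varepsilon)$-Lipschitz. Together with $\varepsilon\le F_i\le1$, this proves item 2. It also shows that $\ln\phi_i'$ is $(2/\varepsilon)$-Lipschitz.

Shifting by $z$ thus changes $D_i(v)=\int_v^{v+\varepsilon}\phi_i'$ by a factor of at most $e^{2/\kappa}\le2$. Likewise, on $[v-\eta,v+\eta]$ we have $\phi_i'\le e^{2+2/\kappa}D_i(v)/\varepsilon\le8D_i(v)/\varepsilon$. This proves item 3. ∎

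**Lemma 6 (Soft Offers; Gains and Deficit).** *Suppose $\|e^t\|_\infty\le\eta$ and soft offers are made at $v\in[-3,3]^2$. Let $p_i=F_i(v_i+e_i^t)$ and $o=(v_1+v_2-\hat\Delta^t)_+$. Then*

$$\mathbb E_t\mathsf{GFT}^t\ge J_1(v_1)p_2+p_1J_2(v_2)-o\,p_1p_2-O(\varepsilon),\qquad \mathbb E_t\mathsf{Def}^t\le o\,p_1p_2+O(\varepsilon).$$

*Proof.* All terms are bounded, so removing the probability-$\varepsilon$ offers of $1$ changes each by $O(\varepsilon)$. Given the Laplace variables, apply (1) and (2) with $w=v+e^t+\zeta$. The profit per trade is $\hat\Delta^t-v_1-v_2-\zeta_1-\zeta_2$. Now average, using that $J_i$ is $1$-Lipschitz, that $\mathbb E|\zeta_i|=\varepsilon$, and that $\zeta_1,\zeta_2$ are independent. ∎

For a round of a measurement, let $a_t,a_t'$ be the conditional probabilities that $X,X'$ increase. A probe has $a_t/a_t'=F_i(v+e_i^t)$. In a duel, independence of the noise gives

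$$\ln(a_t/a_t')=\phi_i(v+e_i^t)-\phi_i(v'+e_i^t),\tag{4}$$

whatever the other agent is offered.

**Lemma 7 (FractalDuels; Concentration).** *With probability $1-O(T^{-2})$, all of the following hold.*

1. *Each completed sweep has $\hat J_i(v)$ within $\varepsilon$ of the average of $J_i(v+e_i^t)$ over its rounds, for all $v\in\mathcal G$.*
2. *Each finished stage-$r$ measurement has its output in $[\min_t\ln(a_t/a_t')-\gamma_r,\ \max_t\ln(a_t/a_t')+\gamma_r]$.*
3. *Each stage-$r$ measurement, finished or not, has $\sum_t\min\{a_t,a_t'\}\le3N_r$.*

*Proof.* The variable $4Z^t\mathbb 1[z^t\le v]\in[0,4]$ has conditional mean $J_i(v+e_i^t)$. Hoeffding–Azuma gives item 1.

Fix a measurement, and put $\lambda=\gamma_r/6$ and $\Sigma=\sum_ta_t$. Both $\exp(\lambda X-(e^\lambda-1)\Sigma)$ and $\exp(-\lambda X+(1-e^{-\lambda})\Sigma)$ are supermartingales. Since $\Lambda/\lambda\le\lambda N_r$, Ville's inequality shows that, except with probability $2e^{-\Lambda}$, at all times

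$$(1-\lambda)\Sigma-\lambda N_r\le X\le(1+\lambda)\Sigma+\lambda N_r.$$

The same holds for $X'$ and $\Sigma'=\sum_ta_t'$. Take a union bound over the $O(L^2/\varepsilon)$ initial probes, tests and tree blocks.

If $X\ge N_r$, then $|\ln(X/\Sigma)|\le\ln\frac{1+\lambda}{1-\lambda}\le3\lambda$, and likewise for $X'$. The ratio $\Sigma/\Sigma'$ lies between the extreme values of $a_t/a_t'$, which proves item 2.

One of the two counters is always at most $N_r$. Its sum of probabilities is at most $\frac{1+\lambda}{1-\lambda}N_r\le3N_r$, which proves item 3. ∎

Call a run *successful* if the events of Lemmas 2 and 7 hold. In such a run, core rounds have $\|e^t\|_\infty\le\eta$, and $|\hat J_i-J_i|\le2\varepsilon$ on $\mathcal G$.

**Lemma 8 (FractalDuels; Accuracy).** *In a successful run, the following hold after initialization.*

1. *A cell at stage $r$ has $|y_i(v)-\phi_i(v)|\le\rho_r$. Hence $F_i(v)\le U_i(v)\le e^{2\rho_r}F_i(v)$.*
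2. *A cell ever registered in a stage-$r$ tree has $|\phi_i(v+z)-\phi_i(v)|\le\gamma_r/2$ for all $|z|\le\eta$.*
3. *A closed cell has $U_i(v)\le e^{2\varepsilon}F_i(v+\varepsilon)$.*
4. *Two cells with the same agent and group have $|\phi_i(v)-\phi_i(v')|\le3$.*

*Proof.* An initial probe has error at most $\gamma_0+8/\kappa\le1$. This gives item 1 at stage $0$, and item 4. We proceed by induction on time.

By (4) and Lemmas 5 and 7, a stage-$r$ test outputs a number in $[D_i(v)/2-\rho_r,\ 2D_i(v)+\rho_r]$. If the test closes the cell, then $D_i(v)\ge2\rho_r$. In that case

$$\ln U_i(v)\le\phi_i(v)+2\rho_r\le\phi_i(v+\varepsilon),$$

which gives item 3. If the test registers the cell, then $D_i(v)\le12\rho_r$. Lemma 5 bounds the change in item 2 by $96\rho_r/\kappa\le\gamma_r/2$.

Now consider a finished path, with anchors $v_0,\dots,v_H=v$ from root to leaf. We have the telescoping identity

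$$\phi_i(v)=\phi_i(v_0)+\sum_{\ell=1}^H\big(\phi_i(v_\ell)-\phi_i(v_{\ell-1})\big).$$

Every anchor satisfies item 2. By Lemma 7, each of the $H+1$ outputs therefore estimates its term within $2\gamma_r$. The total error is at most $2(H+1)\gamma_r=\rho_{r+1}$, which preserves item 1. For a cell that reaches stage $L$, item 3 follows from item 1. ∎

It remains to bound the cost of the measurements. For a block $I$, let

$$\mathrm{span}_i(I)=(\max I-\min I)+\phi_i(\max I)-\phi_i(\min I).$$

Assign each stage-$r$ measurement of Algorithm 2 the weight

$$\omega=\begin{cases}1&\text{for a root probe},\\ \rho_r+D_i(v)&\text{for the test of }(i,v),\\ \rho_r+\mathrm{span}_i(I^+)&\text{for the duel of block }I.\end{cases}$$

**Lemma 9 (FractalDuels; Per-Round Loss).** *In a successful run, a round of Step 2 has $\mathsf{Loss}^t=O(L\varepsilon)$. A round of Step 3 spent on a measurement of weight $\omega$ has*

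$$\mathsf{Loss}^t=O(\omega\min\{a_t,a_t'\}+L\varepsilon).$$

*Proof.* Take $w\in[-1,1]^2$ with $w_1+w_2=\Delta^t$ and $W(w)=\mathsf{OPT}^t$. Round $w+L\varepsilon\mathbf 1$ up to a grid point $\bar w$. Since $(L+1)\varepsilon<1$ and $|\hat\Delta^t-\Delta^t|\le2\varepsilon$, we have $\bar w\in\mathcal A^t$. Also $\hat J_i(\bar w_i)\ge(J_i(w_i)-2\varepsilon)_+$ and $U_i(\bar w_i)\ge(G_i(w_i)-\varepsilon)_+$. By (2) and the choice of $u$,

$$\mathsf{OPT}^t\le\mathsf{Score}(u)+O(\varepsilon).\tag{5}$$

In Step 2, Lemma 8 gives $U_i(u_i)\le e^{2\varepsilon}F_i(u_i+2\varepsilon+e_i^t)$. The claim follows from (5) and Lemma 6, with $o=O(L\varepsilon)$.

In Step 3, assume by symmetry that $i=1$. Put $f_1=F_1(u_1)$ and $f_2=F_2(u_2+2\varepsilon+e_2^t)$. The second cell is closed or has stage at least $r$. Hence, for $k=1,2$, we have $U_k(u_k)\le e^{2\rho_r}f_k$ and $J_k(u_k)\le6f_k$. So (5) yields

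$$\mathsf{OPT}^t\le J_1(u_1)f_2+f_1J_2(u_2)+O(\rho_rf_1f_2+\varepsilon)=O(f_1f_2+\varepsilon).\tag{6}$$

**Case 1: a root probe.** The anchor has the same group as $u_1$. By Lemma 8, the trade probability satisfies $a_t\ge e^{-4}f_1$. Therefore $\mathsf{Loss}^t\le\mathsf{OPT}^t+2a_t=O(a_t+\varepsilon)$, while $a_t'=1$.

**Case 2: a duel.** Let $v$ be either point of the duel, and put $\chi=\phi_1(v+e_1^t)-\phi_1(u_1)$. We claim that

$$|v-u_1|\le\omega,\qquad|\chi|\le\min\{3\omega,4\}.$$

For a test, $|v-u_1|\le\varepsilon\le\rho_r$, and Lemma 5 gives $|\chi|\le3D_1(u_1)$. For the duel of a block $I$, both $v$ and $u_1$ lie in $I^+$ and have the same group. The claim then follows from items 2 and 4 of Lemma 8.

Agent 1 accepts the soft offer at $v$ with probability $f_1e^\chi$. Thus $\min\{a_t,a_t'\}\ge e^{-4}f_1f_2/2$. Moreover,

$$J_1(v)\ge J_1(u_1)-2\omega f_1,\qquad 1-3\omega\le e^\chi\le e^4,\qquad o\le\omega+O(L\varepsilon).$$

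The first inequality uses $G_1\le2f_1$ on $(-\infty,u_1]$. Substitute these bounds into Lemma 6 for each outcome of the coin, and compare with (6). This gives $\mathsf{Loss}^t=O(\omega f_1f_2+L\varepsilon)$, as required. ∎

### 3.4 Performance Analysis of Contextual-OneBit

*Proof of Theorem 1.* Consider a successful run. The sweeps take $\widetilde O(\varepsilon^{-2})$ rounds. An initial probe has $\min\{a_t,a_t'\}\ge\varepsilon$, so by Lemma 7 it lasts at most $3N_0/\varepsilon$ rounds. Initialization therefore has total loss $\widetilde O(\varepsilon^{-2})$.

Fix an agent and a stage $r$. The jumps telescope, so the tests have total weight at most $4\rho_r/\varepsilon+L$. The spans of the blocks at any one depth sum to at most $4+L$. Each of the at most $L+1$ trees thus has total weight at most

$$1+\sum_{\ell=1}^H\big(2^\ell\rho_r+2(4+L)\big)=O(\rho_r/\varepsilon+L^2).$$

By Lemmas 7 and 9, and since $N_r=\widetilde O(4^r)$,

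$$\sum_{t\text{ core}}\mathsf{Loss}^t=\widetilde O\Big(\varepsilon^{-2}+\varepsilon T+\sum_{r<L}4^r(2^{-r}/\varepsilon+1)\Big)=\widetilde O(\varepsilon^{-2}+\varepsilon T).$$

Unsuccessful runs add $O(1/T)$ in expectation. Proposition 4 now gives GBB and regret $\widetilde O(d\varepsilon^{-2}+\varepsilon T)$.

If $d\le T/64$, take $\varepsilon$ to be the largest power of two not exceeding $(d/T)^{1/3}$. Otherwise, any fixed single price meets the bound. Each round uses a number of arithmetic operations polynomial in $d$ and $1/\varepsilon$. ∎

## 4 $\Omega(d^{1/3}T^{2/3})$ Two-Bit-Feedback Lower Bound for Independent Noise

**Theorem 10 (Lower Bound for Independent Noise).** *Suppose that $R\ge2\sqrt d$, or that $R\ge2$ and $T\ge d^{5/2}$. Every mechanism with two-bit feedback has worst-case regret $\Omega(d^{1/3}T^{2/3})$. This holds even with no budget constraint, with known independent noise laws of bounded density, and with the seller's value revealed after each round.*

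The earlier $\Omega(T^{2/3})$ bounds [CCCFL24, CJLZ26] hide the shape of a distribution. Since all contexts share that shape, they give no growth in $d$.

### 4.1 Lower-Bound Construction

Let $\tau=1/320$. The seller's center is $0.2$ or $0.7$, with equal probability. The buyer's center is $0.9$, $0.3$ or $0.1$, with probabilities $\frac14,\frac12,\frac14$. Obtain $S$ and $B_0$ by adding to each center an independent variable with density $(\tau-|y|)_+/\tau^2$. The buyer's value is

$$B=B_0+\sigma h,\qquad\sigma\in\{+1,-1\},\quad0<h\le1/640.$$

For prices $(p,q)$, write $\alpha=\mathbb P[S\le p]$ and $\beta_\sigma=\mathbb P[B\ge q]$. For either sign, the single prices $0.25$ and $0.8$ give $(\alpha,\beta_\sigma)$ equal to

$$z_+=(\tfrac12,\tfrac34)\quad\text{and}\quad z_-=(1,\tfrac14),$$

respectively. Let $\delta_\sigma$ be the $\ell_1$-distance from $(\alpha,\beta_\sigma)$ to $\{z_+,z_-\}$. Define the guess $\hat\sigma(p)$ to be $+1$ if $\alpha\le3/4$ and $-1$ otherwise.

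### 4.2 Lower-Bound Analysis

**Lemma 11 (Per-Round Regret).** *Any prices, including those with $p>q$, have regret at least*

$$\max\Big\{\frac{\delta_\sigma}{640},\ \frac h8\,\mathbb 1[\hat\sigma(p)\ne\sigma]\Big\}.$$

*Proof.* Write $\beta=\beta_\sigma$ and $\delta=\delta_\sigma$. Let $s(\cdot)$ be the quantile function of $S$, and $b(\cdot)$ the upper quantile function of $B_0$. The expected gains are $\Gamma(\alpha,\beta)+\sigma h\alpha\beta$, where

$$\Gamma(\alpha,\beta)=\alpha\int_0^\beta b-\beta\int_0^\alpha s.$$

Define $\Gamma_0$ in the same way from the centers alone. It is bilinear between the nodes of the following table, whose entries are $80\Gamma_0$.

| | $\beta=0$ | $\beta=1/4$ | $\beta=3/4$ | $\beta=1$ |
|---|---|---|---|---|
| $\alpha=0$ | 0 | 0 | 0 | 0 |
| $\alpha=1/2$ | 0 | 7 | **9** | 8 |
| $\alpha=1$ | 0 | **9** | 3 | −4 |

Round $\alpha$ and $\beta$ to adjacent nodes, independently and without bias. We claim that the result misses $\{z_+,z_-\}$ with probability at least $\delta/2$.

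This is clear if the enclosing rectangle has neither point as a corner. Otherwise, let $a,a'$ be the probabilities of rounding the two coordinates away from such a corner, so that $\delta\le a+a'$. If there is one such corner, the probability of missing is at least $\max\{a,a'\}$. If there are two, they are opposite, and we choose the one with $a+a'\le1$. The probability is then $a+a'-2aa'\ge(a+a')/2$. This proves the claim, and hence $\Gamma_0\le9/80-\delta/160$.

The perturbations change each quantile integral by a $\tau$-Lipschitz function that vanishes at the nodes. So $|\Gamma-\Gamma_0|\le\tau\delta$. Let $z=(z_1,z_2)$ be a nearest point of $\{z_+,z_-\}$. Since $|\alpha\beta-z_1z_2|\le\delta$, the expected gains are at most

$$9/80+\sigma hz_1z_2-\delta/640.$$

The product $z_1z_2$ is $3/8$ at $z_+$ and $1/4$ at $z_-$. Comparing with the single price that realizes $z_\sigma$, the regret is at least $\delta/640+(h/8)\mathbb 1[z\ne z_\sigma]$. If $\hat\sigma(p)\ne\sigma$, then $z\ne z_\sigma$ or $\delta\ge1/4$. Either case gives regret at least $h/8$. ∎

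Next we show that low-regret prices reveal little about $\sigma$. With the convention $0/0=0$, set

$$K(q)=\frac{(\beta_+-\beta_-)^2}{\beta_++\beta_-}+\frac{(\beta_+-\beta_-)^2}{2-\beta_+-\beta_-}.$$

**Lemma 12 (Per-Round Information).** *There is an absolute constant $C$ such that $K(q)\le Ch^2(\delta_\sigma+h^2)$ for all prices and both signs.*

*Proof.* Let $Y(q)=\mathbb P[B_0\ge q]$, and let $\psi(q)$ be the distance from $Y(q)$ to $\{0,\frac14,\frac34,1\}$. Consider a point in a cluster of mass $\mu\le1/2$, at distance $y$ from the cluster's nearer end. There $|Y'|=\mu y/\tau^2$ and $\psi=\mu y^2/(2\tau^2)$. Hence $|Y'|\le\sqrt\psi/\tau$ everywhere. It follows that $\sqrt\psi$, $\sqrt Y$ and $\sqrt{1-Y}$ are $1/(2\tau)$-Lipschitz.

The inequality $(a-b)^2/(a+b)\le2(\sqrt a-\sqrt b)^2$ now gives $K=O(h^2)$. This suffices when $\delta_\sigma>1/8$.

If $\delta_\sigma\le1/8$, then $\beta_\sigma\in[1/8,7/8]$, so both denominators in $K$ are at least $1/8$. Also $\psi(q-\sigma h)\le\delta_\sigma$, and therefore

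$$|\beta_+-\beta_-|\le\frac{2h}{\tau}\Big(\sqrt{\delta_\sigma}+\frac h\tau\Big).$$

Squaring proves the bound. ∎

*Proof of Theorem 10.* First consider $n$ rounds of this instance, with a uniform sign and $h=cn^{-1/3}$ for a small constant $c$. Let $\mathcal R$ be the expected regret, and let $\mathcal I$ be the mutual information between $\sigma$ and the record of play.

Given the past, only the buyer's bit carries information about $\sigma$. Suppose the posterior is $(\lambda,1-\lambda)$, the bit has laws $P_\pm$, and their posterior mixture is $\bar P$. Bounding relative entropy by the $\chi^2$-divergence shows that the bit contributes at most

$$\lambda(1-\lambda)\sum_{y\in\{0,1\}}\frac{(P_+(y)-P_-(y))^2}{\bar P(y)}\le K(Q^t),$$

since $\bar P\ge\lambda(1-\lambda)(P_++P_-)$. The chain rule and Lemmas 11 and 12 give

$$\mathcal I\le Ch^2(640\mathcal R+nh^2).$$

If $\mathcal R\le hn$, then $\mathcal I\le641Cc^3\le1/8$ for small $c$. By Pinsker's inequality, each guess $\hat\sigma(P^t)$ is then wrong with probability at least $1/4$. Lemma 11 gives $\mathcal R\ge hn/32$. In either case, $\mathcal R=\Omega(n^{2/3})$. This proves the theorem for $d=1$.

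For $d\ge2$, use $d-1$ consecutive blocks of $n=\lfloor T/(d-1)\rfloor$ rounds. Block $j\in\{2,\dots,d\}$ has context $(\mathbf e_1+\mathbf e_j)/\sqrt2$. With independent uniform signs $\sigma_j$, set

$$\theta_S=\sqrt2\,\mathbb E[S]\,\mathbf e_1,\qquad\theta_B=\sqrt2\Big(\mathbb E[B_0]\,\mathbf e_1+h\sum_{j=2}^d\sigma_j\mathbf e_j\Big).$$

The noise terms are $S-\mathbb ES$ and $B_0-\mathbb EB_0$. Both squared norms are at most $2+2(d-1)h^2$, which is at most $R^2$ under either hypothesis.

Each sign is independent of the history before its block, so every block has expected regret $\Omega(n^{2/3})$. Leftover rounds repeat the last context and have nonnegative regret by Lemma 11. The total is $\Omega(d^{1/3}T^{2/3})$. ∎

## 5 $\widetilde\Theta(T^{3/4}+d^{1/3}T^{2/3})$ GBB Tight Bound for Correlated Noise

**Theorem 13 (Tight Bound for Correlated Noise).** *For arbitrarily correlated noise, a polynomial-time GBB mechanism with one-bit feedback has regret $\widetilde O(T^{3/4}+d^{1/3}T^{2/3})$. Under the hypothesis of Theorem 10, every GBB mechanism with two-bit feedback has worst-case regret $\Omega(T^{3/4}+d^{1/3}T^{2/3})$.*

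*Proof.* **Upper Bound.** Section 3.2 did not use independence between the agents, so we only replace the core procedure. We reuse samples along grid lines, as in [LPCM26].

For each agent $i$ and each $v'\in\mathcal G$, perform a sweep in which the other agent $i'$ is offered $\hat m_{i'}^t+v'$ instead of $1$. This takes $\widetilde O(\varepsilon^{-3})$ core rounds. For $u\in\mathcal G^2$ and the sweep with $v'=u_{i'}$, the variable $4Z^t\mathbb 1[z^t\le u_i]$ has conditional mean $W_i(u+e^t)$. Let $\hat W(u)$ be the sum of the two empirical averages.

By Lemma 2, Hoeffding–Azuma and monotonicity, with probability $1-O(T^{-2})$,

$$W(u-\varepsilon\mathbf 1)-2\varepsilon\le\hat W(u)\le W(u+\varepsilon\mathbf 1)+2\varepsilon\qquad\text{for all }u\in\mathcal G^2.$$

In each later core round, choose $u\in\mathcal A^t$ maximizing $\hat W$, and offer $\hat m^t+u+2\varepsilon\mathbf 1$. The point $\bar w\in\mathcal A^t$ from the proof of Lemma 9 has $\hat W(\bar w)\ge\mathsf{OPT}^t-2\varepsilon$. Hence

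$$W(u+2\varepsilon\mathbf 1+e^t)\ge\hat W(u)-2\varepsilon\ge\mathsf{OPT}^t-4\varepsilon.$$

The offers sum to at most $1+O(L\varepsilon)$, so (1) gives $\mathsf{Loss}^t=O(L\varepsilon)$. By Proposition 4, the regret is $\widetilde O(d\varepsilon^{-2}+\varepsilon^{-3}+\varepsilon T)$. Take $\varepsilon=\Theta(\max\{T^{-1/4},(d/T)^{1/3}\})$.

**Lower Bound.** For i.i.d. correlated values in $[0,1]^2$ without contexts, [CJLZ26] proves that every GBB mechanism with two-bit feedback has worst-case regret $\Omega(T^{3/4})$ against the best fixed price. This is the special case $x^t=\mathbf e_1$ of our model. Theorem 10 supplies the other term. ∎
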